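\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\uk}{\underline{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\HO}{\mathsf{HO}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{Products in algebraic $K$-theory via the unit law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D10, 19D45, 18N40}
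\keywords{Algebraic $K$-theory, products, non-commutative motives}

\begin{abstract}
Tabuada proved that Waldhausen's product on the algebraic $K$-theory of dg categories is homotopic to the product coming from the tensor structure of non-commutative motives. We give a short proof of this theorem, for the same dg categories and at the level of spectra. Once the second factor is fixed, a pairing that is natural in the first factor is determined by its restriction to the class of the base ring. The two products therefore agree because both are unital.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic $K$-theory of dg categories has two external products of quite different origin. Waldhausen's product \cite{Wald} is built from the tensor product of modules and the iterated $S_\bullet$-construction. The motivic product exists because $K$-theory is co-represented by the unit of a symmetric monoidal category. Tabuada \cite[Theorem~2.4]{Prod} identified them by computing the second one in each multi-simplicial degree. Later approaches \cite{Barwick,BGT2} compare entire $E_\infty$-structures. This suggests the following question.

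\medskip
\noindent\textbf{Question: }\textit{How much does one need to know about a pairing in order to recognize it as Waldhausen's?}
\medskip

We show that naturality in one variable and one unit law are enough.

\subsection*{Non-commutative motives}
Fix a commutative ring $k$, and write $\uk$ for the associated one-object dg category. Let $\HO(\dgcat)$ be the derivator of small dg categories over $k$ up to derived Morita equivalence, $\HO(\Spt)$ the derivator of spectra, and
$$\cU:\HO(\dgcat)\too\Mot$$
the universal additive invariant of \cite{Duke}. Its target is a triangulated derivator. Put
$$\one:=\cU(\uk),\qquad \Gamma:=\mathbb{R}\mathsf{Hom}(\one,-):\Mot\too\HO(\Spt),$$
and let $u:\bbS\to K(\uk)$ be the class of the free module of rank one. We call a morphism of derivators \emph{cocontinuous} if it preserves homotopy colimits. We use the following foundational results.

\begin{itemize}
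\item[(M1)] If $F,F':\Mot\to\HO(\Spt)$ are cocontinuous, then every $2$-morphism $F\cU\Rightarrow F'\cU$ is the restriction of a unique $2$-morphism $F\Rightarrow F'$. This is part of the universal property of $\cU$; see \cite[\S15]{Duke}.
\item[(M2)] The derivator $\Mot$ has a symmetric monoidal structure, cocontinuous in each variable, for which $\cU$ is symmetric monoidal. This is the additive version of the construction of \cite{CT1}, as in \cite[\S1]{Prod}.
\item[(M3)] The object $\one$ is compact, and there is an isomorphism of morphisms of derivators $\varphi:K\stackrel{\sim}{\Rightarrow}\Gamma\cU$ which takes $u$ to the identity of $\one$. This is the co-representability theorem; see \cite[\S15]{Duke}, in particular Theorems~15.9 and~15.10.
\end{itemize}

These results form the setting in which Tabuada's theorem is stated, and none of them involves Waldhausen's product. Concerning the form of (M3), recall how $\varphi$ is obtained. One shows that the canonical map of presheaves of spectra $\Sigma^\infty|w\,\rep(-,\cA)|\to K(\rep(-,\cA))$ is a fibrant replacement of $\cU(\cA)$, and evaluates at $\uk$. This map is functorial in $\cA$, so $\varphi$ is a $2$-morphism. It takes the class of a perfect module to the morphism $\one\to\cU(\cA)$ defined by that module.

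\section{Statement of results}

\subsection*{Products}
Let $\cA$ and $\cB$ be dg categories, and let $\widehat{\cA}$ denote the Waldhausen category of cofibrant perfect $\cA$-modules. The bi-exact functor $\otimes_k:\widehat{\cA}\times\widehat{\cB}\to\widehat{\cA\otimes\cB}$ defines \emph{Waldhausen's pairing}
\begin{equation}\label{eq:W}
\mu^{\mathsf W}:K(\cA)\wedge K(\cB)\too K(\cA\otimes\cB).
\end{equation}
A dg category is \emph{$k$-flat} if tensoring with any of its morphism complexes preserves quasi-isomorphisms. When $\cA$ or $\cB$ is $k$-flat, $\cA\otimes\cB$ is the derived tensor product. Then (M2) and (M3) define the \emph{motivic pairing}
\begin{equation}\label{eq:M}
\mu^{\mathsf M}:K(\cA)\wedge K(\cB)\simeq\Gamma\cU(\cA)\wedge\Gamma\cU(\cB)
\stackrel{m}{\too}\Gamma(\cU(\cA)\otimes\cU(\cB))\simeq K(\cA\otimes\cB),
\end{equation}
where $m$ is the tensor product of morphisms; see \S\ref{sub:enr}.

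\begin{theorem}[{Tabuada \cite[Theorem~2.4]{Prod}}]\label{thm:1}
If $\cA$ or $\cB$ is $k$-flat, then \eqref{eq:W} and \eqref{eq:M} are equal in $\Ho(\Spt)$. Consequently, Waldhausen's products $K_i(\cA)\otimes_{\mathbb Z}K_j(\cB)\to K_{i+j}(\cA\otimes\cB)$ are given by tensoring morphisms $\one[i]\to\cU(\cA)$ and $\one[j]\to\cU(\cB)$ of non-commutative motives.
\end{theorem}

\begin{example}[Rings and schemes]
Let $\cA=\cB$ be a $k$-flat commutative algebra, or the dg category of perfect complexes on a quasi-compact quasi-separated scheme over a field. Composing with the map induced by the multiplication $\cA\otimes\cA\to\cA$ gives the corresponding statement for the internal product of $K(\cA)$, as in \cite[Examples~2.5 and~2.6]{Prod}.
\end{example}

\subsection*{Uniqueness}
Fix a $k$-flat dg category $\cB$. By a \emph{natural pairing with $\cB$} we mean a $2$-morphism
$$\mu:K(-)\wedge K(\cB)\Longrightarrow K(-\otimes\cB)$$
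between morphisms of derivators $\HO(\dgcat)\to\HO(\Spt)$. We require no associativity, no commutativity, and no naturality in $\cB$. The \emph{unit restriction} of $\mu$ is the composite
$$K(\cB)\simeq\bbS\wedge K(\cB)\xrightarrow{u\wedge\id}K(\uk)\wedge K(\cB)
\xrightarrow{\mu_{\uk}}K(\uk\otimes\cB)\simeq K(\cB)$$
in $\Ho(\Spt)$.

\begin{theorem}\label{thm:2}
Two natural pairings with $\cB$ that have the same unit restriction are equal.
\end{theorem}

The proof, in \S\ref{sec:proof2}, comes down to one triangle identity. Theorem~\ref{thm:1} follows because the unit restrictions of $\mu^{\mathsf W}$ and $\mu^{\mathsf M}$ are both the identity.

\subsection*{Earlier work}
The proof in \cite[\S6]{Prod} takes place in an unstable version of $\Mot$. It identifies iterated $S_\bullet$-constructions with iterated suspensions there, shows that a multi-simplicial comparison map becomes invertible, and follows the product through the proof of co-representability. We need none of these steps.

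For stable $\infty$-categories, Blumberg, Gepner and Tabuada \cite{BGT2} show that $K$-theory is the unit of a convolution product on additive invariants, so that its $E_\infty$-structure is unique. Barwick \cite{Barwick} has similar results for Waldhausen $\infty$-categories, and Nikolaus \cite{Nikolaus} proves a general multiplicative Yoneda lemma. These results also control higher coherences, which Theorem~\ref{thm:1} does not address. To deduce Theorem~\ref{thm:1} along these lines, one must organize Waldhausen's products into a lax symmetric monoidal functor of $\infty$-categories and establish a universal property among such functors. Our argument uses no convolution product on invariants, no operads, and no monoidal universal property of $\cU$.

The principle behind Theorem~\ref{thm:2} is known. Natural transformations out of $K$-theory are classified by means of co-representability and the Yoneda lemma in \cite[Theorem~10.3]{BGT1}; see also \cite{Crit}. The idea of recognizing Waldhausen's product from its functoriality and its effect on $K_0$ was used by Riou \cite[\S3.2]{Riou} for smooth schemes. What we add is the observation that the second factor can be treated as a fixed coefficient spectrum, so that the ordinary, non-multiplicative Yoneda argument already proves Theorem~\ref{thm:1}. The separate results of \cite{Prod} on Chern characters and finite coefficients are not treated here.

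\section{Preliminaries}

\subsection{Grothendieck derivators}\label{sub:der}
For a model category $\cM$ and a small category $I$, the category $\HO(\cM)(I)$ is obtained from $\mathrm{Fun}(I^{\mathrm{op}},\cM)$ by inverting the objectwise weak equivalences. Hence a functor that preserves weak equivalences induces a morphism of derivators, and a natural transformation between two such functors induces a $2$-morphism.

We take for $\Spt$ the category of symmetric spectra. If $T$ is cofibrant, then $-\wedge T$ preserves stable equivalences \cite[\S5.3]{HSS} and induces the derived smash product with $T$, which is cocontinuous. In $\HO(\Spt)$ all smash products are derived. Likewise, if $\cB$ is $k$-flat, then $-\otimes\cB$ preserves derived Morita equivalences and induces the derived tensor product with $\cB$.

We use the following part of the universal property of spectra; see \cite{Heller} and \cite[\S A.3]{CT}.
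\begin{itemize}
\item[(S)] A $2$-morphism between cocontinuous morphisms $\HO(\Spt)\to\HO(\Spt)$ is determined by its component at $\bbS$.
\end{itemize}

\subsection{Spectra of morphisms}\label{sub:enr}
By the definition of the spectral enrichment \cite[\S A.3]{CT}, $\Gamma$ is right adjoint to the cocontinuous symmetric monoidal morphism
$$L:\HO(\Spt)\too\Mot,\qquad Z\longmapsto Z\otimes\one .$$
Write $\eta:\id\Rightarrow\Gamma L$ and $\varepsilon:L\Gamma\Rightarrow\id$ for the unit and counit. Since $L\bbS=\one$, the last condition in (M3) reads
\begin{equation}\label{eq:norm}
\varphi_{\uk}\circ u=\eta_{\bbS}.
\end{equation}
The morphism $\Gamma$ is exact, and it preserves sums because $\one$ is compact. It is therefore cocontinuous; see \cite[Proposition~1.4.4.1]{HA}. Finally, the map $m_{X,Y}:\Gamma X\wedge\Gamma Y\to\Gamma(X\otimes Y)$ in \eqref{eq:M} is the adjoint of
\begin{equation}\label{eq:m}
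L(\Gamma X\wedge\Gamma Y)\simeq L\Gamma X\otimes L\Gamma Y\xrightarrow{\varepsilon_X\otimes\varepsilon_Y}X\otimes Y.
\end{equation}

\section{Waldhausen's constructions}\label{sec:Wald}
The $K$-theory of a Waldhausen category $\cW$ is the symmetric spectrum with $n$-th space $|wS_\bullet^{(n)}\cW|$, for $n\geq0$. It is an $\Omega$-spectrum from level $1$ on. Its $0$-th space is $|w\cW|$, so an object $x$ defines a map $[x]:\bbS\to K(\cW)$.

A bi-exact functor $\boxtimes:\cW\times\cW'\to\cW''$ induces maps
$$|wS_\bullet^{(n)}\cW|\wedge|wS_\bullet^{(n')}\cW'|\too|wS_\bullet^{(n+n')}\cW''|,$$
which send a pair of diagrams $(x_a)_a$, $(y_b)_b$ to the diagram $(x_a\boxtimes y_b)_{a,b}$. Together they form Waldhausen's pairing $K(\cW)\wedge K(\cW')\to K(\cW'')$; see \cite[p.~342]{Wald} and, for symmetric spectra, \cite[\S6.1]{GH}. Two properties can be read off from the formula.
\begin{itemize}
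\item[(W1)] Exact functors that commute strictly with $\boxtimes$ induce maps of spectra that commute strictly with the pairings.
\item[(W2)] The restriction of the pairing along $[x]\wedge\id$ is the map induced by the exact functor $x\boxtimes-$. (Take $n=0$.)
\end{itemize}
As usual, isomorphic exact or bi-exact functors induce homotopic maps.

\section{Differential graded categories}\label{sec:dg}
The category $\widehat{\cA}$ is large, and extension of scalars is functorial only up to isomorphism. Both points have to be dealt with in order to regard $K$ as a functor on $\dgcat$. We do so by writing modules as matrices, which also makes (W1) applicable. For dg modules we refer to \cite[\S3]{ICM}.

Let $V$ be the countable set of hereditarily finite sets, so that $V\times V\subset V$. An object of $\cP(\cA)$ consists of
\begin{itemize}
\item a subset $J\subset V$, with an object $x_j\in\cA$ and an integer $n_j$ for each $j\in J$;
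\item a column-finite matrix $\delta$ over $\cA$ which twists the differential of the module $\bigoplus_{j}\cA(-,x_j)[n_j]$ and strictly lowers some exhaustive filtration $\emptyset=J_0\subset J_1\subset\cdots$ of $J$;
\item an idempotent matrix $p$ which is an endomorphism of the resulting semi-free dg module and has perfect image.
\end{itemize}
Morphisms, cofibrations and weak equivalences are those between the images in $\widehat{\cA}$. In particular, morphisms are again matrices. The distinguished zero object is given by $J=\emptyset$.

Cofibrant modules are retracts of semi-free ones. So the small category $\cP(\cA)$ is equivalent to the full subcategory of countably generated modules in $\widehat{\cA}$, which is closed under pushouts along cofibrations and under mapping cylinders. Every object of $\widehat{\cA}$ is homotopy equivalent to a countably generated one, namely to the telescope of a homotopy idempotent on a finite semi-free module. Using a mapping cylinder, we can thus factor any map from an object of $\cP(\cA)$ to an object of $\widehat{\cA}$ as a cofibration in $\cP(\cA)$ followed by a weak equivalence. By the approximation theorem \cite[Theorem~1.6.7]{Wald}, $K(\cP(\cA))\to K(\widehat{\cA})$ is an equivalence. From now on we use the model $K(\cA):=K(\cP(\cA))$.

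Extension of scalars along a dg functor $h:\cA\to\cA'$ is given by applying $h$ to the $x_j$ and to all matrix entries. This makes $\cP$, and hence $K$, a strict functor. The tensor product of modules lifts, up to canonical isomorphism, to a bi-exact functor
\begin{equation}\label{eq:kron}
\boxtimes:\cP(\cA)\times\cP(\cB)\too\cP(\cA\otimes\cB).
\end{equation}
It is given by the index set $J\times J'$, the objects $(x_j,x'_{j'})$, the shifts $n_j+n'_{j'}$, the matrices $\delta\otimes1+1\otimes\delta'$ and $p\otimes p'$, and the Kronecker product of morphisms. The entries of a Kronecker product are of the form $\pm a\otimes b$, with signs depending only on degrees and shifts. Since $(h\otimes\id)(a\otimes b)=h(a)\otimes b$, the functor \eqref{eq:kron} is strictly natural in $\cA$. The same holds for $\cB$.

\section{Proof of Theorem~\ref{thm:1}}
\begin{proof}
Assume that $\cB$ is $k$-flat. If instead $\cA$ is $k$-flat, exchange left and right here and in Theorem~\ref{thm:2}. By that theorem, it suffices to check that $\mu^{\mathsf W}$ and $\mu^{\mathsf M}$ are natural pairings with $\cB$ whose unit restriction is the identity.

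\emph{Waldhausen's pairing.} Choose a cofibrant replacement $T\to K(\cB)$. By (W1), applied to \eqref{eq:kron}, the maps $K(\cA)\wedge T\to K(\cA\otimes\cB)$ form a natural transformation of functors $\dgcat\to\Spt$. Both functors preserve weak equivalences, so $\mu^{\mathsf W}$ is a natural pairing by \S\ref{sub:der}. By (W2), its unit restriction is induced by $N\mapsto k\otimes_kN$, which is isomorphic to the identity functor.

\emph{The motivic pairing.} Put $Y=\cU(\cB)$. Each map in \eqref{eq:M} and \eqref{eq:m} is a $2$-morphism in the first variable, so $\mu^{\mathsf M}$ is a natural pairing. By \eqref{eq:norm}, and because $\cU$ respects the unit constraints, $\varphi_\cB$ identifies its unit restriction with
$$m_{\one,Y}\circ(\eta_\bbS\wedge\id):\Gamma Y\too\Gamma(\one\otimes Y)\simeq\Gamma Y.$$
By \eqref{eq:m}, this map is adjoint to $(\varepsilon_{\one}\circ L\eta_\bbS)\otimes\varepsilon_Y=\id_\one\otimes\varepsilon_Y$, that is, to $\varepsilon_Y$. It is therefore the identity.

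Thus $\mu^{\mathsf W}=\mu^{\mathsf M}$. The assertion about $K$-groups follows by passing to homotopy groups, on which $m$ is the tensor product of morphisms.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}
\begin{proof}
Let $\mu$ be a natural pairing with $\cB$. We reconstruct it from its unit restriction. Put $T=K(\cB)$ and $F=\Gamma(-\otimes\cU(\cB))$. The two morphisms
$$\Gamma(-)\wedge T,\ F:\ \Mot\too\HO(\Spt)$$
are cocontinuous, being composites of cocontinuous morphisms. By (M2) and (M3), their restrictions along $\cU$ are identified with $K(-)\wedge T$ and $K(-\otimes\cB)$. By (M1), $\mu$ is then the restriction of a $2$-morphism $\overline\mu:\Gamma(-)\wedge T\Rightarrow F$.

Define a $2$-morphism $\nu:-\wedge T\Rightarrow FL$ by
$$\nu_Z:\ Z\wedge T\xrightarrow{\eta_Z\wedge T}\Gamma LZ\wedge T\xrightarrow{\overline\mu_{LZ}}FLZ.$$
By \eqref{eq:norm}, the component $\nu_\bbS$ is the unit restriction of $\mu$. The source and target of $\nu$ are cocontinuous, so by (S) the unit restriction determines $\nu$.

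In turn, $\nu$ determines $\overline\mu$. Indeed, let $I$ be a small category and $X\in\Mot(I)$. The triangle identity $\Gamma\varepsilon_X\circ\eta_{\Gamma X}=\id$ and the naturality of $\overline\mu$ with respect to $\varepsilon_X:L\Gamma X\to X$ give
\begin{align*}
\overline\mu_X&=\overline\mu_X\circ(\Gamma\varepsilon_X\wedge T)\circ(\eta_{\Gamma X}\wedge T)\\
&=F(\varepsilon_X)\circ\overline\mu_{L\Gamma X}\circ(\eta_{\Gamma X}\wedge T)\\
&=F(\varepsilon_X)\circ\nu_{\Gamma X}.
\end{align*}
Hence the unit restriction determines $\overline\mu$, and with it $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barwick} C.~Barwick, \emph{Multiplicative structures on algebraic $K$-theory}. Doc. Math. \textbf{20} (2015), 859--878.

\bibitem{BGT1} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}. Geom. Topol. \textbf{17} (2013), 733--838.

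\bibitem{BGT2} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}. Adv. Math. \textbf{260} (2014), 191--232.

\bibitem{CT} D.-C.~Cisinski and G.~Tabuada, \emph{Non-connective $K$-theory via universal invariants}. Compos. Math. \textbf{147} (2011), 1281--1320.

\bibitem{CT1} D.-C.~Cisinski and G.~Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}. J. $K$-Theory \textbf{9} (2012), 201--268.

\bibitem{GH} T.~Geisser and L.~Hesselholt, \emph{Topological cyclic homology of schemes}. Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67} (1999), 41--87.

\bibitem{Heller} A.~Heller, \emph{Stable homotopy theories and stabilization}. J. Pure Appl. Algebra \textbf{115} (1997), 113--130.

\bibitem{HSS} M.~Hovey, B.~Shipley and J.~Smith, \emph{Symmetric spectra}. J. Amer. Math. Soc. \textbf{13} (2000), 149--208.

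\bibitem{ICM} B.~Keller, \emph{On differential graded categories}. International Congress of Mathematicians (Madrid, 2006), Vol.~II, 151--190.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}. Version of September 2017.

\bibitem{Nikolaus} T.~Nikolaus, \emph{Stable $\infty$-operads and the multiplicative Yoneda lemma}. arXiv:1608.02901.

\bibitem{Riou} J.~Riou, \emph{Algebraic $K$-theory, $\mathbf{A}^1$-homotopy and Riemann--Roch theorems}. J. Topol. \textbf{3} (2010), 229--264.

\bibitem{Duke} G.~Tabuada, \emph{Higher $K$-theory via universal invariants}. Duke Math. J. \textbf{145} (2008), 121--206.

\bibitem{Prod} G.~Tabuada, \emph{Products, multiplicative Chern characters, and finite coefficients via non-commutative motives}. arXiv:1101.0731.

\bibitem{Crit} G.~Tabuada, \emph{A simple criterion for extending natural transformations to higher $K$-theory}. Doc. Math. \textbf{16} (2011), 657--668.

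\bibitem{Wald} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}. Lecture Notes in Math. \textbf{1126}, Springer (1985), 318--419.

\end{thebibliography}

\end{document}
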